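# Poincaré's lemma for formal manifolds and their submersions: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sun and Wang attached four de Rham complexes to a formal manifold. They proved strong exactness of two of them on $N^{(k)}$ with $N$ contractible, and of the other two on $(\mathbb R^n)^{(k)}$. We show that all four complexes split topologically on every formal manifold, and that they are strongly exact precisely when every component is acyclic. These are special cases of two theorems on regular submersions $M\to B$, with no properness or local triviality assumed. The relative differential in degree $q$ is strong if and only if it has closed range, and if and only if there is no vanishing $q$-cycle. The relative Poincaré lemma holds if and only if all fibres are acyclic, and one $\mathcal O_B(B)$-linear homotopy then contracts all four complexes.

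## 1. Introduction

### 1.1. Setting and known results

For a smooth manifold $N$, let $N^{(k)}$ denote $N$ with the structure sheaf $C^\infty[[y_1,\dots,y_k]]$. A *formal manifold* is a paracompact Hausdorff locally ringed space over $\mathbb C$ that is locally isomorphic to spaces $(\mathbb R^n)^{(k)}$ [CSW1].

A locally free sheaf $\mathcal F$ of finite rank on a formal manifold $Y$ gives four locally convex spaces [CSW2]:

$$X=\mathcal F(Y),\qquad X'=\mathrm D_c^{-\infty}(Y;\mathcal F),\qquad X^\circ=\mathrm D_c^{\infty}(Y;\mathcal F),\qquad (X^\circ)'=\mathrm C^{-\infty}(Y;\mathcal F).$$

They consist of sections, compactly supported formal distributions, compactly supported formal densities, and generalized sections. Duals carry the strong topology. The space $X^\circ\subset X'$ has its own inductive limit topology. We call these spaces the four *realizations* of $X$.

A continuous linear map $\alpha$ is *strong* if $\alpha\beta\alpha=\alpha$ for some continuous linear $\beta$. A complex is *strongly exact* if it is exact and all its maps are strong. Consider the augmented de Rham complex

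$$0\to\mathbb C_M(M)\to\Omega^0(M)\to\Omega^1(M)\to\cdots,\tag{1}$$

where $\mathbb C_M(M)$ is the space of locally constant functions. The best results I know for formal manifolds are those of Chen, Sun and Wang [CSW3, Theorems 1.2 and 1.3]:

* The first two realizations of (1) are strongly exact if $M=N^{(k)}$ with $N$ contractible.
* The last two are strongly exact if $M=(\mathbb R^n)^{(k)}$.

For ordinary manifolds, the following related results are known.

* Splitting of the smooth de Rham complex goes back to Palamodov [Pa].
* Exactness of the smooth relative de Rham complex of a submersion with acyclic fibres is due to Buchdahl [Bu]; see also [Cr, Mr].
* For fibre bundles with compact fibres, Hodge theory gives homotopy operators [Ma, Appendix A].
* For a real vector field, Duistermaat and Hörmander relate global solvability to the Hausdorff property of the orbit space [DH, §6.4].
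* Aizenbud and Carmeli prove a relative de Rham theorem for Schwartz forms and Nash submersions [AC].

### 1.2. Results

Homology has complex coefficients throughout. A space is *acyclic* if it has the homology of a point. In particular, an acyclic space is nonempty.

**Theorem A.** Let $M$ be any formal manifold.

1. In each of the four realizations of $\Omega^\bullet(M)$, every differential is strong. Each realization is the topological direct sum of its cohomology and a continuously contractible complex. For the two compactly supported realizations, the cohomology is $H_\bullet(M)$ with its finest locally convex topology. For the other two, it is the dual space $H^\bullet(M)$.
2. Any one of the four realizations of (1) is strongly exact if and only if every component of $M$ is acyclic.

We deduce this from two theorems about families. A morphism $\varphi:M\to B$ of formal manifolds is a *regular submersion* if it is locally a projection (compare [CSW4]). Precisely, $M$ is covered by open sets $U$, called *adapted charts*, with the following properties:

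* $\varphi(U)$ is open;
* $U\cong W^{(k+l)}$ and $\varphi(U)\cong V^{(l)}$, where $W\subset\mathbb R^n_x\times\mathbb R^m_t$ is open and $V$ is its projection to $\mathbb R^m_t$;
* $\varphi^*$ is the inclusion $C^\infty(V)[[z]]\to C^\infty(W)[[y,z]]$, where $y=(y_1,\dots,y_k)$ and $z=(z_1,\dots,z_l)$.

Every submersion of ordinary manifolds is a regular submersion. We write $M_b$ for the topological fibre over $b\in B$.

Let $\Omega^q_{M/B}$ be the sheaf of alternating $q$-forms on the derivations that kill $\varphi^*\mathcal O_B$. In an adapted chart its sections are sums $\sum f_{IJ}\,dx_I\,dy_J$, and $d$ differentiates in $x$ and $y$ only.

Call a linear map $T:X_1\to X_2$ between section spaces over $B$ *admissible* if it is continuous and $\mathcal O_B(B)$-linear, and its transpose maps $X_2^\circ$ continuously into $X_1^\circ$. An admissible map acts continuously on all four realizations. The maps $d$ and $\varphi^*$ are admissible (§2).

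The next definition is a homological version of the vanishing cycles of foliation theory; see [Mg].

**Definition.** A *vanishing $q$-cycle* of $\varphi$ consists of a point $b\in B$, a neighbourhood $G$ of $b$, a compact polyhedron $P$, a class $\zeta\in H_q(P)$, and a continuous family of maps $F_{b'}:P\to M_{b'}$, $b'\in G$, such that

$$(F_b)_*\zeta\ne0\ \text{ in }H_q(M_b),\qquad (F_{b_j})_*\zeta=0\ \text{ in }H_q(M_{b_j})$$

for some sequence $b_j\to b$.

**Theorem B.** Let $\varphi:M\to B$ be a regular submersion and let $q\ge0$. The following are equivalent for $d:\Omega^q_{M/B}(M)\to\Omega^{q+1}_{M/B}(M)$.

1. There is no vanishing $q$-cycle.
2. There is an admissible $h$ with $dhd=d$.
3. The map $d$ is strong in all four realizations.
4. The map $d$ has closed range in at least one realization.

If these conditions hold for every $q$, then each realization of $\Omega^\bullet_{M/B}(M)$ is the topological direct sum of its cohomology and a continuously contractible complex. One admissible projector gives all four decompositions.

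**Theorem C.** For a regular submersion $\varphi:M\to B$, consider the complex

$$0\to\mathcal O_B(B)\xrightarrow{\varphi^*}\Omega^0_{M/B}(M)\to\Omega^1_{M/B}(M)\to\cdots.\tag{2}$$

The following are equivalent.

1. Every fibre $M_b$ is acyclic.
2. The complex (2) has an admissible contracting homotopy.
3. All four realizations of (2) are strongly exact.
4. At least one realization of (2) is exact.

Homotopy identities survive projective, injective and inductive tensor products, and their completions and quasi-completions. So the vector-valued Poincaré lemmas of [CSW3, §4] extend to the same generality.

Theorem A replaces the hypotheses of [CSW3] by a necessary and sufficient one. Apart from the special cases listed in §1.1, Theorem B and the contraction in Theorem C are, to my knowledge, new even for ordinary manifolds.

### 1.3. Examples

(a) All four realizations of (1) are strongly exact on $N^{(k)}$ when $N$ is the Whitehead manifold, an exotic $\mathbb R^4$, or $\mathbb{RP}^2$.

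(b) Let $L$ be the nontrivial complex line bundle on $\mathbb{RP}^2$. The sheaf $\prod_{j\ge0}\Gamma(\,\cdot\,,L^{\otimes j})$ defines an acyclic formal manifold, so Theorem A applies. It is not of the form $N^{(k)}$, because the conormal bundle of its reduction is $L$.

(c) The projection $(\mathbb{RP}^2\times\mathbb R)\setminus(\mathbb{RP}^1\times(-\infty,0])\to\mathbb R$ has fibres $\mathbb R^2$ and $\mathbb{RP}^2$. Theorem C gives a contraction, although the fibres are not all homotopy equivalent.

(d) The projection $(S^1\times\mathbb R)\setminus(\{1\}\times(-\infty,0])\to\mathbb R$ has no vanishing cycles. Its four complexes split, although the Betti numbers of the fibres jump.

(e) For $n\ge2$, the projection $(\mathbb R^n\times\mathbb R)\setminus\{0\}\to\mathbb R$ has vanishing cycles only in degree $n-1$. In that degree, $d$ has non-closed range in all four realizations. In every other degree it is strong.

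### 1.4. Method

Sections 2–5 replace the de Rham complex by a Čech complex of functions on $B$. This uses Weil's double complex [We, BT] and a version with parameters of the averaged Poincaré operator [IL, CM]. The main new step is Lemma 6.1, which splits the Čech complex by averaging over greedily chosen bases. Section 7 shows that a vanishing cycle prevents closed range.

## 2. Admissible operators

We use the following facts about section spaces and formal functions.

**(F1)** Let $N\subset\mathbb R^n$ be open and $X=\mathcal O(N^{(k)})$. As locally convex spaces,
$$X=\prod_{\alpha\in\mathbb N^k}C^\infty(N),\qquad X^\circ=\bigoplus_{\alpha\in\mathbb N^k}C_c^\infty(N).$$
After rescaling the summands, the pairing is $\sum_\alpha\int f_\alpha g_\alpha$ [CSW2, Theorem 1.1 and §2].

**(F2)** Let $\{Y_i\}$ be an open cover of $Y$. Restriction $\mathcal F(Y)\to\prod_i\mathcal F(Y_i)$ is a closed topological embedding. Its transpose induces a continuous open surjection $\bigoplus_i\mathcal F(Y_i)^\circ\to\mathcal F(Y)^\circ$ [CSW1, Lemmas 4.5 and 4.6; CSW2, Proposition 2.15].

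**(F3)** Formal manifolds have cut-off functions and partitions of unity subordinate to any open cover [CSW1, Proposition 2.3 and Corollary 2.4].

By (F1) and (F2), $X$ is a product of Fréchet spaces, $X^\circ$ separates the points of $X$, and the inclusion $X^\circ\to X'$ is continuous. Since $X$ is barrelled, bounded subsets of $X^\circ$ are equicontinuous. Hence the natural injection $X\to(X^\circ)'$ is continuous.

A product $\prod X_i$ of section spaces is the section space of a disjoint union, and $(\prod X_i)^\circ=\bigoplus X_i^\circ$. Section spaces on formal manifolds over $B$, with admissible maps, form an additive category. The four realizations are additive functors, two of them contravariant. They are *faithful*: if an admissible map vanishes in one realization, then it is zero, because $X^\circ$ separates points.

There are two convenient tests for admissibility.

* By (F2), restrictions are admissible, and a map into $\mathcal F(Y)$ is admissible if its restrictions to the members of an open cover of $Y$ are.
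* By (F1), an $\mathcal O_B(B)$-linear map between trivialized charts is admissible if each coefficient of the output is a finite sum of terms $T_0(f_\alpha)$. Here $f_\alpha$ is a coefficient of the input, and $T_0$ is continuous on $C^\infty$ with transpose continuous on $C_c^\infty$.

Thus $d$ and multiplications by formal functions are admissible. So is $\varphi^*$, whose transpose on coefficients is integration in $x$. Any map that is, locally on the target, a finite sum of composites of these maps and restrictions is also admissible.

We need three elementary lemmas.

**Lemma 2.1.** Let two complexes be admissibly homotopy equivalent, and fix a degree $q$. If the differential in degree $q$ of one complex admits an admissible $h$ with $dhd=d$, so does that of the other. The same holds for the property of having closed range in a given realization.

*Proof.* Let $f:X_1^\bullet\to X_2^\bullet$ and $g:X_2^\bullet\to X_1^\bullet$ be chain maps with $1=fg+d\eta+\eta d$. If $dhd=d$ on $X_1^q$, then
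$$d(fhg+\eta)d=fgd+d\eta d=d\quad\text{on }X_2^q.$$

Suppose $dX_1^q$ is closed and $u\in\overline{dX_2^q}$. Then $du=0$ and $gu\in dX_1^q$. Hence $u=fgu+d\eta u\in dX_2^q$. This argument works for any continuous homotopy equivalence of Hausdorff complexes, so it works in every realization. ∎

**Lemma 2.2.** Suppose a complex in an additive category has maps $h$ with $dhd=d$ in every degree. Put
$$\eta=h-dh^2,\qquad \Pi=1-d\eta-\eta d.$$
Then $d\Pi=\Pi d=0$ and $\Pi^2=\Pi$.

*Proof.* We have $\Pi=(1-dh)(1-hd)$, so $d\Pi=\Pi d=d-dhd=0$. It follows that $(1-hd)\Pi=\Pi$. Since $1-dh$ is idempotent, also $(1-dh)\Pi=\Pi$. ∎

For locally convex spaces or sheaves, the complex is then $\operatorname{im}\Pi\oplus\ker\Pi$. The first summand has zero differential, and $(1-\Pi)\eta$ contracts the second. So $\operatorname{im}\Pi$ is the cohomology, and the complex is exact if and only if $\Pi=0$.

**Lemma 2.3.** Let $A^{p,q}$, $p\ge-1$, $q\ge0$, be a double complex in an additive category, with every row $A^{\bullet,q}$ contractible. Then the augmentation from $A^{-1,\bullet}$ to the total complex of $(A^{p,q})_{p,q\ge0}$ is a homotopy equivalence.

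*Proof.* Let $D=\delta+d'$ be the total differential, including the column $p=-1$. Choose $\kappa$ of bidegree $(-1,0)$ with $\delta\kappa+\kappa\delta=1$. Then
$$D\kappa+\kappa D=1+\Theta,\qquad\Theta=d'\kappa+\kappa d'.$$
The map $\Theta$ has bidegree $(-1,1)$, so it is nilpotent in each total degree. Also $1+\Theta$ commutes with $D$. Hence $\kappa(1+\Theta)^{-1}$ contracts the whole total complex. Up to shift, this complex is the mapping cone of the augmentation. A chain map with contractible cone is a homotopy equivalence. ∎

## 3. The local lemma

Call an adapted chart *convex* if $W$ is convex.

**Proposition 3.1.** If $U$ is a convex adapted chart, then
$$0\to\mathcal O_B(\varphi(U))\to\Omega^0_{M/B}(U)\to\Omega^1_{M/B}(U)\to\cdots$$
has an admissible contracting homotopy.

*Proof.* Give $y_j$ and $dy_j$ weight one, and give all other variables weight zero. The complex is the product of its homogeneous parts.

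Let $\iota$ be contraction with $\sum y_j\partial_{y_j}$. On the part of weight $w$, Cartan's formula gives $d\iota+\iota d=w$. So the maps $\iota/w$ contract the parts of positive weight. Together they form an admissible map, by the coefficient test of §2.

The part of weight zero is obtained from the smooth complex
$$0\to C^\infty(V)\to\Omega^\bullet_{W/V}(W)$$
by taking formal power series in $z$. It suffices to contract this smooth complex by continuous $C^\infty(V)$-linear operators whose transposes are continuous on test functions. We then apply those operators to each coefficient in $z$.

Choose $\theta\in C^\infty(W)$ whose support is proper over $V$, with $\int\theta(a,t)\,da=1$ for all $t\in V$. Locally on $V$, a bump function of $a$ will do, and a partition of unity on $V$ glues these choices. Define
$$(Rf)(t)=\int\theta(a,t)f(a,t)\,da$$
on functions. On $q$-forms with $q\ge1$, define
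$$(R\omega)(x,t)=\int\theta(a,t)\int_0^1s^{q-1}\,\iota_{x-a}\,\omega(a+s(x-a),t)\,ds\,da.$$
For fixed $a$ and $t$, the inner integral is the usual Poincaré homotopy of the convex slice of $W$ over $t$, with centre $a$. Averaging over $a$ shows that $R$ contracts the augmented complex. It is $C^\infty(V)$-linear.

In degree zero, $R$ is continuous and its transpose is $g\mapsto\theta g$. This is continuous on test functions because the support of $\theta$ is proper over $V$.

In positive degree, the nonzero matrix entries of $R$ are, up to sign, the operators
$$(Tf)(x,t)=\int_0^1\!\!\int s^{q-1}(x_i-a_i)\,\theta(a,t)\,f(a+s(x-a),t)\,da\,ds.$$
For compact $L\subset W$, let $\widehat L$ be the convex hull of $L$ together with the part of $\operatorname{supp}\theta$ lying over the projection of $L$. This is a compact subset of $W$. Differentiation under the integral gives
$$\|Tf\|_{C^r(L)}\le C_{L,r}\|f\|_{C^r(\widehat L)}.$$

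To compute the transpose, substitute $a=u-sv$ and $x=u+(1-s)v$. The Jacobian is $1$, and we obtain
$$({}^tTg)(u,t)=\int_0^1\!\!\int s^{q-1}v_i\,\theta(u-sv,t)\,g(u+(1-s)v,t)\,dv\,ds.$$
If $\operatorname{supp}g\subset L$, the integrand vanishes unless $(u,t)\in\widehat L$ and $|v|\le\operatorname{diam}\widehat L$. Therefore ${}^tTg$ is smooth and supported in $\widehat L$, and $\|{}^tTg\|_{C^r}\le C'_{L,r}\|g\|_{C^r}$. So ${}^tT$ is continuous on $C_c^\infty(W)$. ∎

## 4. The Čech model

**Lemma 4.1.** There is a locally finite open cover $\{U_i\}$ of $M$ whose nonempty finite intersections are all convex adapted charts.

*Proof.* Choose a locally finite cover by adapted charts $A_\alpha$, and a cover by closed sets $Z_\alpha\subset A_\alpha$. Let $p\in M$. Every sufficiently small coordinate ball centred at $p$ has two properties:

* it misses each $Z_\alpha$ that does not contain $p$;
* it is a convex subset of the chart $A_\alpha$ for each of the finitely many $\alpha$ with $p\in Z_\alpha$.

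The second property holds because the squared coordinate distance to $p$ has positive definite Hessian near $p$ in every chart.

Such balls form a basis of the topology. Using a compact exhaustion of each component, choose a locally finite cover consisting of them. If finitely many of its members share a point, that point lies in some $Z_\alpha$. All these members are then convex subsets of $A_\alpha$, and so is their intersection. ∎

Fix such a cover and order its index set. Each $U_i$ is connected, and each component of $M$ contains only countably many of them. Let $K$ be the nerve. For $\sigma\in K$ and $b\in B$, put
$$U_\sigma=\bigcap_{i\in\sigma}U_i,\qquad V_\sigma=\varphi(U_\sigma),\qquad K(b)=\{\sigma\in K:b\in V_\sigma\}.$$
For augmented complexes we add the empty simplex, of dimension $-1$, with $V_\emptyset=B$. Define
$$\check C^p=\prod_{\dim\sigma=p}\mathcal O_B(V_\sigma),\qquad(\delta f)_\tau=\sum_j(-1)^jf_{\partial_j\tau}|_{V_\tau}.$$

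**Proposition 4.2.** The complex $\Omega^\bullet_{M/B}(M)$ is admissibly homotopy equivalent to $(\check C^p)_{p\ge0}$. The complex (2) is admissibly homotopy equivalent to $(\check C^p)_{p\ge-1}$.

*Proof.* Consider the Čech–de Rham double complex
$$A^{p,q}=\prod_{\dim\sigma=p}\Omega^q_{M/B}(U_\sigma),\qquad p,q\ge0.$$
Let $\{\rho_i\}$ be a formal partition of unity subordinate to $\{U_i\}$. The rows, augmented by $\Omega^q_{M/B}(M)$, have the usual contraction on alternating cochains:
$$(\kappa\omega)_{i_0\dots i_{p-1}}=\sum_i\rho_i\,\omega_{i\,i_0\dots i_{p-1}}.$$
Locally on the target this is a finite sum of restrictions followed by multiplications, so it is admissible.

The columns, augmented by $\check C^p$, are admissibly contractible by Proposition 3.1. Applying Lemma 2.3 in both directions gives admissible homotopy equivalences
$$\Omega^\bullet_{M/B}(M)\longrightarrow\operatorname{Tot}A\longleftarrow(\check C^p)_{p\ge0}.$$
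They commute with the natural maps from $\mathcal O_B(B)$, placed in degree zero. The cones of those natural maps are therefore homotopy equivalent, which is the second assertion. ∎

## 5. Vanishing cycles in the nerve

The complex $K(b)$ is the nerve of the cover $\{U_i\cap M_b\}$ of $M_b$. The nonempty finite intersections of this cover are convex.

Choose an ordinary partition of unity $\{\psi_i\}$ subordinate to $\{U_i\}$. Let $\nu:M\to|K|$ be the map with barycentric coordinates $\psi_i$. By the nerve theorem [We; Ha, §4.G], it restricts to a homotopy equivalence
$$\nu_b:M_b\to|K(b)|\qquad\text{for every }b\in B.$$

All simplicial chains are finite. Since the $V_\sigma$ are open, a chain of $K(b)$ is a chain of $K(b')$ for every $b'$ near $b$. For $q\ge-1$, consider the following condition.

> $(*_q)$ For every $b$, a $q$-chain of $K(b)$ that is not a boundary in $K(b)$ is not a boundary in $K(b')$ for any $b'$ sufficiently near $b$.

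Only cycles can violate this condition. Condition $(*_{-1})$ says that $\varphi(M)$ is closed.

**Lemma 5.1.** For $q\ge0$, condition $(*_q)$ holds if and only if there is no vanishing $q$-cycle.

*Proof.* Let $F_{b'}:P\to M_{b'}$, $b'\in G$, be any continuous family near $b$, and let $\zeta\in H_q(P)$. We claim that, after shrinking $G$, one simplicial cycle $c_F$ represents $(\nu_{b'}F_{b'})_*\zeta$ in $K(b')$ for every $b'\in G$.

The closed sets $E_\sigma=\bigcap_{i\in\sigma}\operatorname{supp}\psi_i$ form a locally finite family. The simplices $\sigma$ for which $E_\sigma$ meets the compact set $F_b(P)$ therefore form a finite subcomplex $L\subset K(b)$. Shrink $G$ to a ball such that, for all $b'\in G$, we have $L\subset K(b')$ and $F_{b'}(P)$ misses every $E_\sigma$ with $\sigma\notin L$. The maps $\nu F_{b'}$ then take values in $|L|$ and are homotopic there. This proves the claim.

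If the family is a vanishing cycle, then $c_F$ violates $(*_q)$.

Conversely, let a cycle $c$ violate $(*_q)$ at $b$. Since $\nu_b$ is a homotopy equivalence, there are a compact polyhedron $P$, a map $f:P\to M_b$, and a class $\zeta$ with $(\nu_bf)_*\zeta=[c]$.

Lift the coordinate vector fields near $b$ along the underlying smooth submersion. Their flows, composed in a fixed order, are defined on the compact set $f(P)$ for small times. They extend $f$ to a family $F_{b'}$. The chain $c_F-c$ is a boundary in $K(b)$, and hence in $K(b')$ for all $b'$ near $b$. So this family is a vanishing cycle. ∎

## 6. Splitting the Čech complex

Call a sheaf $\mathcal Q$ of complex vector spaces on $B$ *separated* if every local section with nonzero germ at a point has nonzero germs at all nearby points. The zero set of a section is then both open and closed. Consequently, finitely many sections over a connected open set satisfy the same complex linear relations at every point of that set.

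**Lemma 6.1.** Let $p:\mathcal E\to\mathcal Q$ be a surjection of sheaves of complex vector spaces on $B$, with $\mathcal Q$ separated. Suppose that $\mathcal E$ is generated by countably many sections defined on $\sigma$-compact open sets. Then
$$1\otimes p:\mathcal O_B\otimes_{\mathbb C}\mathcal E\to\mathcal O_B\otimes_{\mathbb C}\mathcal Q$$
has an $\mathcal O_B$-linear right inverse.

The idea is to select the $i$-th generator "with probability $\chi_i$", extract a basis greedily from the selected generators, and take the expected value of the resulting lift.

*Proof.* Repeat each generator once for every member of a compact exhaustion of its domain. By (F3), we obtain sections $e_i\in\mathcal E(G_i)$ and functions $\chi_i\in\mathcal O_B(B)$ supported in $G_i$, for $i\ge1$, with the following property. Put
$$J(b)=\{i:b\in\operatorname{supp}\chi_i\},\qquad J_1(b)=\{i:\chi_i=1\text{ near }b\}.$$
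Then the germs $e_{i,b}$ with $i\in J_1(b)$ span $\mathcal E_b$, for every $b$.

*Step 1: greedy lifts.* Let $I\subset J(b)$ be finite. Go through $I$ in increasing order. Retain $i$ if $p(e_{i,b})$ is not in the span of the $p(e_{j,b})$ with $j\in I$ and $j<i$.

Each $v\in\operatorname{span}\{p(e_{i,b}):i\in I\}$ has a unique expansion $v=\sum a_i^I\,p(e_{i,b})$ over the retained indices. Set
$$\gamma_{I,b}(v)=\sum a_i^I\,e_{i,b}.$$
This is a lift of $v$, and it is linear in $v$. It is unchanged if we append to $I$ an index larger than all elements of $I$.

*Step 2: averaging.* For $I\subset[N]=\{1,\dots,N\}$, put
$$w_{I,N}=\prod_{i\in I}\chi_i\prod_{i\in[N]\setminus I}(1-\chi_i).$$
Then $\sum_Iw_{I,N}=1$. The germ of $w_{I,N}$ at $b$ is zero unless $J_1(b)\cap[N]\subset I\subset J(b)$.

Given $v\in\mathcal Q_b$, choose $N$ so large that
$$v\in\operatorname{span}\{p(e_{i,b}):i\in J_1(b)\cap[N]\}.\tag{3}$$
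Define
$$\gamma_b(v)=\sum_I(w_{I,N})_b\otimes\gamma_{I,b}(v),\tag{4}$$
where the sum runs over those $I\subset[N]$ with $(w_{I,N})_b\ne0$. Every term is defined, by (3).

The value of (4) does not depend on $N$. Indeed, passing to $N+1$ splits $w_{I,N}$ into $w_{I,N}\chi_{N+1}$ and $w_{I,N}(1-\chi_{N+1})$, and by Step 1 each nonzero piece carries the same lift of $v$ as before. Taking a common $N$ for finitely many vectors shows that $\gamma_b$ is linear. Since the weights sum to one, $(1\otimes p)\gamma_b(v)=1\otimes v$.

*Step 3: the maps $\gamma_b$ define a sheaf morphism.* Let $v$ be a section of $\mathcal Q$ near $b$, and choose $N$ satisfying (3) for $v_b$. Choose a connected open neighbourhood $G$ of $b$ on which the following hold:

* $v$ and all $e_i$ with $i\in J(b)\cap[N]$ are defined;
* $\chi_i=1$ for all $i\in J_1(b)\cap[N]$;
* every $w_{I,N}$ whose germ at $b$ is zero vanishes.

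Since $\mathcal Q$ is separated, $v$ and the $p(e_i)$ with $i\in J(b)\cap[N]$ satisfy the same linear relations at every $b'\in G$. So (3) holds at $b'$ with the same $N$. Every $I$ that contributes to (4) at $b'$ also contributes at $b$, with the same retained indices and the same coefficients $a_i^I$. Hence, for all $b'\in G$, the element $\gamma_{b'}(v_{b'})$ is the germ of the single section
$$\sum_Iw_{I,N}\otimes\sum_ia_i^Ie_i.$$

We have constructed a sheaf morphism $\mathcal Q\to\mathcal O_B\otimes\mathcal E$. Its $\mathcal O_B$-linear extension is the required right inverse. ∎

Let $\mathcal C_q$ be the subsheaf of the constant sheaf $C_q(K)$ whose stalk at $b$ is $C_q(K(b))$. Equivalently, $\mathcal C_q$ is the direct sum, over the $q$-simplices $\sigma$, of the constant sheaves $\mathbb C$ on $V_\sigma$ extended by zero. Therefore
$$\check C^q=\operatorname{Hom}_{\mathcal O_B}(\mathcal O_B\otimes\mathcal C_q,\mathcal O_B),\qquad\delta=\partial^*.$$

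Every $\mathcal O_B$-linear morphism $S:\mathcal O_B\otimes\mathcal C_q\to\mathcal O_B\otimes\mathcal C_{q+1}$ induces an admissible map $S^*:\check C^{q+1}\to\check C^q$. Indeed, near any $b\in V_\sigma$ we can write $S(1\otimes\sigma)=\sum a_\tau\otimes\tau$ as a finite sum over simplices of $K(b)$. On that neighbourhood, $(S^*f)_\sigma=\sum a_\tau f_\tau$.

**Proposition 6.2.** Let $q\ge-1$ and assume $(*_q)$. Then there is such a morphism $S$ with $\partial S\partial=\partial$. In particular, $\delta S^*\delta=\delta$ on $\check C^q$.

*Proof.* Suppose first that $q\ge0$. The map $\partial:\mathcal C_{q+1}\to\mathcal C_q$ is a direct sum over the components of $M$, and each summand inherits $(*_q)$. We may therefore assume that $K$ is countable.

The sheaf $\mathcal I=\partial\mathcal C_{q+1}$ is separated, because it is a subsheaf of a constant sheaf. The sheaf $\mathcal Q=\mathcal C_q/\mathcal I$ is separated by $(*_q)$. Lemma 6.1 gives right inverses $\gamma$ and $\gamma'$ of
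$$p:\mathcal O_B\otimes\mathcal C_q\to\mathcal O_B\otimes\mathcal Q,\qquad\partial:\mathcal O_B\otimes\mathcal C_{q+1}\to\mathcal O_B\otimes\mathcal I,$$
respectively. The map $1-\gamma p$ takes values in $\ker p=\mathcal O_B\otimes\mathcal I$. Put $S=\gamma'(1-\gamma p)$. Then $\partial S\partial=(1-\gamma p)\partial=\partial$.

If $q=-1$, then $\varphi(M)$ is open and closed. Take a partition of unity $\{\chi_i\}$ on $\varphi(M)$ subordinate to $\{V_i\}$, and extend it by zero. Then $S(1\otimes\emptyset)=\sum_i\chi_i\otimes\{i\}$ has the required property. ∎

## 7. A vanishing cycle prevents closed range

Let $c=\sum c_\sigma\sigma$ be a $q$-chain, and let $G$ be an open set contained in $V_\sigma$ whenever $c_\sigma\ne0$. For $\mu\in\mathcal O_B(G)'$, define $\mu\otimes c\in(\check C^q)'$ by
$$\langle\mu\otimes c,f\rangle=\mu\Big(\sum_\sigma c_\sigma f_\sigma|_G\Big).$$
Then ${}^t\delta(\mu\otimes c)=\mu\otimes\partial c$. The map $\mu\mapsto\mu\otimes c$ sends $\mathcal O_B(G)^\circ$ continuously into $(\check C^q)^\circ$.

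**Lemma 7.1.** Suppose that $b\in\operatorname{supp}\mu$ and that $\mu\otimes c={}^t\delta u$ for some $u\in(\check C^{q+1})'$. Then $c$ is a boundary in $K(b)$.

*Proof.* The functional $u$ has finitely many nonzero components $u_\tau$, each compactly supported in $V_\tau$. Choose a neighbourhood of $b$ in $G$ that misses $\operatorname{supp}u_\tau$ for every $\tau\notin K(b)$. Choose $f\in\mathcal O_B(B)$ supported in this neighbourhood with $\mu(f)=1$.

For each $\sigma$, evaluate the given equation on the cochain with entry $f|_{V_\sigma}$ at $\sigma$ and zero elsewhere. This gives
$$c=\partial\sum_\tau u_\tau(f)\,\tau.$$
Only simplices of $K(b)$ have nonzero coefficients in the sum. ∎

**Proposition 7.2.** Let $q\ge-1$. If $(*_q)$ fails, then $\delta:\check C^q\to\check C^{q+1}$ has non-closed range in all four realizations.

*Proof.* Choose a chain $c$ of $K(b)$ that is not a boundary in $K(b)$, points $b_j\to b$, and chains $e_j$ of $K(b_j)$ with $\partial e_j=c$. Necessarily $b_j\ne b$. Take a chart $G\ni b$ contained in every $V_\sigma$ with $c_\sigma\ne0$.

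After passing to a subsequence, choose balls $G_j\ni b_j$ with disjoint compact closures in $G\setminus\{b\}$ and radii tending to zero. Make them so small that $e_j$ is a chain of $K(b')$ for every $b'\in G_j$.

Choose nonzero $g_j\in C_c^\infty(G_j)$ with $\|g_j\|_{C^j}\le2^{-j}$. Let $\mu_j$ integrate the constant coefficient of a formal function against $g_j$. All the $g_j$ are supported in one compact subset of $G$. Hence $\mu_j\to0$ in $\mathcal O_B(G)^\circ$, and $\mu=\sum_j\mu_j$ converges there. We have $b\in\operatorname{supp}\mu$, and
$$\mu_j\otimes c={}^t\delta(\mu_j\otimes e_j).\tag{5}$$

*Densities and distributions.* By (5), $\mu\otimes c$ lies in the closure of the range in both compactly supported realizations. By Lemma 7.1, it lies in neither range.

*Functions and generalized functions.* Choose $f_j\in\mathcal O_B(B)$ compactly supported in $G_j$ with $\mu_j(f_j)=1$. Choose a linear form $\lambda$ on $C_q(K)$ with
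$$\lambda(c)=1,\qquad\lambda\big(\partial C_{q+1}(K(b))\big)=0.$$
Let $f_j\lambda\in\check C^q$ be the cochain with entries $\lambda(\sigma)f_j|_{V_\sigma}$. Then
$$\delta(f_j\lambda)_\tau=\lambda(\partial\tau)\,f_j|_{V_\tau}.$$
If $b\in V_\tau$, this entry is zero. If $b\notin V_\tau$, the supports of the $f_j$ are locally finite in $V_\tau$. So the series
$$g=\sum_j\delta(f_j\lambda)$$
converges in $\check C^{q+1}$, and hence also in $((\check C^{q+1})^\circ)'$. Its sum lies in the closure of the range in both realizations. By (5),
$$\langle\mu_j\otimes e_j,g\rangle=\sum_i\mu_j(f_i)\,\lambda(c)=1\qquad\text{for every }j.$$

Suppose that $g=\delta u$ with $u\in((\check C^q)^\circ)'$. Then (5) gives $\langle u,\mu_j\otimes c\rangle=1$ for every $j$. This is impossible, since $\mu_j\otimes c\to0$ in $(\check C^q)^\circ$. So $g$ lies in neither range. ∎

## 8. Proofs of the theorems

**Proof of Theorem B.** By Proposition 4.2 and Lemma 2.1, conditions 2 and 4 can be checked on the Čech complex. By Lemma 5.1, condition 1 is equivalent to $(*_q)$.

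Proposition 6.2 gives 1 ⇒ 2. Applying the realization functors gives 2 ⇒ 3. If $\alpha\beta\alpha=\alpha$, then $\operatorname{im}\alpha=\ker(1-\alpha\beta)$ is closed, so 3 ⇒ 4. Proposition 7.2 gives 4 ⇒ 1.

The last assertion follows from Lemma 2.2, applied in the category of admissible maps. ∎

**Proof of Theorem C.** We use augmented complexes throughout.

*1 ⇒ 2.* The augmented chain complex of every $K(b)$ is exact. So a chain of $K(b)$ is a boundary if and only if it is a cycle, and being a cycle does not depend on $b$. Hence $(*_q)$ holds for all $q\ge-1$.

The sheaf complex $\mathcal O_B\otimes\mathcal C_\bullet$ is exact, because it is exact on stalks. By Proposition 6.2 and Lemma 2.2, it has an $\mathcal O_B$-linear contraction. The dual of this contraction is an admissible contraction of $(\check C^p)_{p\ge-1}$. Proposition 4.2 transfers it to (2).

*2 ⇒ 3 ⇒ 4.* These implications are immediate.

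*4 ⇒ 2.* In an exact realization every differential has closed range. By Proposition 4.2, Lemma 2.1 and Proposition 7.2, condition $(*_q)$ holds for all $q\ge-1$. Proposition 6.2 and Lemmas 2.1 and 2.2 then give an admissible projector $\Pi=1-d\eta-\eta d$ on (2). It vanishes in the exact realization. By faithfulness $\Pi=0$, so $\eta$ is an admissible contraction.

*2 ⇒ 1.* By Proposition 4.2, the dual of the augmented Čech complex is exact. Let $c$ be a cycle in the augmented chain complex of $K(b)$, and let $\mu$ be evaluation at $b$. Then $\mu\otimes c$ is a cycle of the dual complex, and hence a boundary. By Lemma 7.1, $c$ is a boundary in $K(b)$. Thus $K(b)$ is acyclic, and so is $M_b$. ∎

**Proof of Theorem A.** For part 1, let $B$ be a point with structure sheaf $\mathbb C$. There are no vanishing cycles, since every sequence in $B$ is constant. Theorem B gives strongness and the direct sum decompositions.

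In this case $\check C^\bullet$ is the simplicial cochain complex of $K$ with the product topology. Both compactly supported realizations are the simplicial chain complex of $K$ with its finest locally convex topology. The other two realizations are its dual. All linear splittings of the chain complex are continuous. So its homology is $H_\bullet(K)$ with the finest locally convex topology, and the cohomology of its dual is the dual space. Proposition 4.2 and the homotopy equivalence $M\simeq|K|$ give the stated identifications.

For part 2, apply Theorem C to $M\to\pi_0(M)$, where $\pi_0(M)$ is discrete. The complex (2) is then (1), and the fibres are the components of $M$. ∎
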